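\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{{\hat\kappa}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\Pbar}{{\bar P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\omegap}{\omega_{\mathrm p}}
\newcommand{\epsp}{\epsilon_{\mathrm p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sub-Wavelength Plasmonic Crystals:\\
A Short Proof of Convergence with an Explicit Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fortes, Lipton and Shipman that the first dispersion branch of a sub-wavelength plasmonic crystal, together with its Bloch field, is a convergent power series in $\eta=kd$. Here $k$ is the wave number and $d$ is the period. The eigenvalue problem is written as a fixed-point equation, and one estimate shows that the map preserves a ball. Cauchy's inequality then bounds all the series coefficients at once. The radius of convergence is given by a closed formula in the geometric constants of the cell, and for every geometry it is more than twice the radius in the original theorem. The original bound by Catalan numbers follows as a corollary. No symmetry of the rods is assumed.

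\medskip
\noindent\textbf{Keywords:} Plasmonic crystal, Bloch wave, Dispersion relation, Series solution, Radius of convergence, Fixed point
\end{abstract}

\section{Introduction}\label{sec:introduction}

A plasmonic crystal is a periodic array of rods, placed in a dielectric host, whose permittivity depends on the frequency through the law
\begin{equation}
\epsp(\omega)=1-\frac{\omegap^2}{\omega^2}.
\end{equation}
In the scaling of Shvets \& Urzhumov (2004) the plasma frequency is $\omegap=c/d$, where $c$ is the speed of light and $d$ is the period. Long waves then see a large negative permittivity in the rods. The eigenvalue problem for Bloch waves is nonlinear in $\omega^2$, and its principal coefficient changes sign.

Fortes, Lipton \& Shipman (2010), cited below as FLS, solved this problem by power series in $\eta=kd$ for cells that are invariant under a half-turn. Their main theorem states that the series for the magnetic field and for the frequency,
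\begin{equation}
\omega^2=c^2k^2\sum_{m=0}^\infty\xi^2_{2m}\eta^{2m},
\end{equation}
converge to a solution for $\eta\le 1/(4J)$. The number $J$ is determined by the geometry. Their proof derives three coupled recursive inequalities for the coefficients, and closes an induction by estimating single, double and incomplete convolutions of Catalan numbers.

In this work we prove the same theorem without recursive inequalities, on the disc of radius
\begin{equation}\label{radius}
\rho=\frac1{4L+5},\qquad L=\Omega\sqrt{(1+A^2)\,\theta/\mu}.
\end{equation}
Here $A$ and $\Omega$ are the extension and Poincar\'e constants used in FLS, $\theta$ is the area fraction of the host, and $\mu$ is the quasi-static permeability. We show that $\rho>1/(2J)$ for every geometry. Table~\ref{radiustable} illustrates the gain for circular rods.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
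$r$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.45$\\ \hline
radius reported in FLS & $1/60$ & $1/68$ & $1/88$ & $1/96$ & $1/340$\\ \hline
$\rho$, rounded down & $1/11$ & $1/12$ & $1/13$ & $1/17$ & $1/18$\\ \hline
\end{tabular}
\caption{Circular rods of radius $rd$. The last row uses \eqref{mubound} and the rounded values of $A$ and $\Omega$ tabulated in FLS, which we have not recomputed. No proof depends on these values.}
\label{radiustable}
\end{table}

The closest earlier simplification is due to Fortes, Lipton \& Shipman (2011). They treat a related high-contrast problem by generating functions, and they point out that the method applies to plasmonic crystals and removes the symmetry assumption. It still requires recursive bounds for the higher-order cell problems and, as they note, it gives no estimate of the radius. Chen \& Lipton (2013) apply that method to double-negative media. For frequency-independent materials, Lipton \& Viator (2017) obtain explicit radii for expansions in the inverse contrast at a fixed wavevector, using layer potentials and spectral perturbation theory.

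We take from FLS the polynomial form of the equation, the normalization of the field, and the constants $A$ and $\Omega$; the use of $A$ goes back to Bruno (1991). The splitting off of functions supported in the rods appears in both papers of Fortes \textit{et al.} Our reduction is of the classical Lyapunov--Schmidt type; see Dohnal \& Romani (2020) for its use in another plasmonic problem. The principle that a holomorphic self-map needs no Lipschitz estimate is familiar from the theorem of Earle \& Hamilton (1970), surveyed by Harris (2003), although we do not need that theorem. The contribution here is the choice of the map and its estimate, Lemma~\ref{lem:ball}.

\section{Mathematical Formulation and Background}\label{sec:formulation}

Let $Q=(0,1)^2$ be the rescaled period cell. The cross-section $P$ of the rods is a Lipschitz open set, possibly with several components, whose closure lies in $Q$. The host is the interior of $Q\setminus P$ and is connected. As in FLS it is denoted by $\Pbar$. The areas of $\Pbar$ and $P$ are $\theta$ and $\theta_P=1-\theta$.

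Fix a real unit vector $\kk$, and put
\[
\xi^2=\frac{\omega^2}{c^2k^2},\qquad \nu=\frac{\omega^2}{\omegap^2}=\eta^2\xi^2 .
\]
The permittivity $\epsilon$ equals $1$ in $\Pbar$ and $1-1/\nu$ in $P$. An H-polarized Bloch wave has magnetic field $h(\yy)e^{i\eta\kk\cdot\yy}$, where $h$ is periodic and solves the master system
\begin{equation}\label{master}
\left\{
\begin{array}{l}
-(\nabla+i\eta\kk)\cdot\epsilon^{-1}(\nabla+i\eta\kk)h=\nu h\quad\text{in }P\cup\Pbar,\\[3pt]
h\ \text{ and }\ \nn\cdot\epsilon^{-1}(\nabla+i\eta\kk)h\ \text{ are continuous across }\partial P,
\end{array}
\right.
\end{equation}
with $\nn$ the normal to $\partial P$. Solutions are understood weakly in the complex Hilbert space $V=H^1_{\mathrm{per}}(Q)$, with
\[
\ip uv=\int_Q(\nabla u\cdot\nabla\bar v+u\bar v),\qquad \|u\|^2=\ip uu .
\]

The constants $A$ and $\Omega\ge1$ are those of two standard inequalities. Every $u\in H^1(\Pbar)$ has an extension $\tilde u\in H^1(Q)$ with
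\begin{equation}\label{extension}
\|\tilde u\|_{H^1(P)}\le A\|u\|_{H^1(\Pbar)},
\end{equation}
and
\begin{equation}\label{poincare}
\|u\|^2_{H^1(\Pbar)}\le\Omega\int_\Pbar|\nabla u|^2\qquad\text{if }\int_\Pbar u=0 .
\end{equation}

The paper proceeds as follows. Section~\ref{sec:powerseries} introduces the series, and section~\ref{sec:solutions} determines them from a fixed-point equation. Section~\ref{sec:convergence} proves convergence and recovers the statements of FLS, whose numbering we quote from the arXiv version. Section~\ref{sec:errorbounds} records the truncation errors.

\section{Power Series Expansions}\label{sec:powerseries}

We expand in $t=i\eta$, because the equation is real in this variable. For $S=P$, $\Pbar$ or $Q$, define
\begin{gather*}
a_S(u,v)=\int_S(\nabla u+t\kk u)\cdot(\nabla\bar v-t\kk\bar v)
=\int_S\nabla u\cdot\nabla\bar v+t\,b_S(u,v),\\
b_S(u,v)=\int_S\big(u\,\kk\cdot\nabla\bar v-\bar v\,\kk\cdot\nabla u-tu\bar v\big).
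\end{gather*}
The Cauchy--Schwarz inequality, applied to $|u||\nabla v|+|\nabla u||v|$ and to $|u||v|$, gives
\begin{equation}\label{bbound}
|b_S(u,v)|\le(1+|t|)\,\|u\|_{H^1(S)}\|v\|_{H^1(S)} .
\end{equation}

The weak form of \eqref{master} is $a_\Pbar(h,v)+\frac{\nu}{\nu-1}a_P(h,v)=\nu\int_Qh\bar v$. After multiplication by $1-\nu$ it reads
\begin{equation}\label{weak}
a_\Pbar(h,v)=\nu\Big\{a_Q(h,v)+(1-\nu)\int_Qh\bar v\Big\}\qquad\text{for all }v\in V.
\end{equation}
At $t=\nu=0$ the expression in braces is exactly the inner product of $V$. This is where the negative sign of $\epsp$ helps. In general that expression equals $\ip{h-Bh}{v}$, where the operator $B=B(t,\nu)$ is a polynomial in $t$ and $\nu$, with
\begin{equation}\label{B}
\ip{Bu}{v}=\nu\int_Qu\bar v-t\,b_Q(u,v),\qquad \|B\|\le|t|+|t|^2+|\nu| .
\end{equation}

Let $V_0\subset V$ consist of the functions that vanish in $\Pbar$, let $\Pi$ be the orthogonal projection onto $V_0$, and set
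\[
\psi_0=1-\Pi1,\qquad \mu=\|\psi_0\|^2=\int_Q\psi_0 .
\]
Thus $\psi_0=1$ in $\Pbar$, $\Delta\psi_0=\psi_0$ in $P$, and $\theta\le\mu\le1$. Up to a constant amplitude, the expansions of FLS are
\begin{equation}\label{series}
h=\sum_{m=0}^\infty\psi_m\,(i\eta)^m,\qquad
\xi^2=\sum_{m=0}^\infty\xi^2_m\,\eta^m,\qquad
\int_\Pbar\psi_m=0\quad(m\ge1),
\end{equation}
with $\psi_m\in V$. We call \eqref{series} a \emph{formal solution} if \eqref{weak}, with $\nu=-t^2\xi^2$, holds at each order in $t$. These order-by-order equations are the infinite system of cell problems (3.8) of FLS. We shall not need to write them out.

\section{Solution of the Infinite System for Rods of General Shape}\label{sec:solutions}

We split the space as
\[
V=V_0\oplus\CC\psi_0\oplus W,\qquad W=\Big\{w\in V_0^\perp:\int_\Pbar w=0\Big\},
\]
and give $W$ the inner product $[w,v]=\theta^{-1}\int_\Pbar\nabla w\cdot\nabla\bar v$, with norm $[w]$. An element $u\in V_0^\perp$ has the least norm among all functions that agree with it in $\Pbar$. Hence $\|u\|^2\le(1+A^2)\|u\|^2_{H^1(\Pbar)}$ by \eqref{extension}. The choice $u=\psi_0$ gives $\mu\le(1+A^2)\theta$, so the constant in \eqref{radius} satisfies $L\ge\Omega\ge1$. With \eqref{poincare} we obtain
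\begin{equation}\label{norms}
\|w\|^2_{H^1(\Pbar)}\le L\theta\,[w]^2,\qquad \|w\|\le L\sqrt\mu\,[w]\qquad(w\in W).
\end{equation}
In particular $W$ is a Hilbert space. Define the real function $w_0\in W$ by
\[
[w_0,v]=-\frac1\theta\int_\Pbar\kk\cdot\nabla\bar v\qquad\text{for all }v\in W.
\]
The Cauchy--Schwarz inequality gives $[w_0]\le1$. As observed by Fortes \textit{et al.} (2011), equality would force $\nabla w_0=-\kk$ in $\Pbar$, which periodicity forbids. So $[w_0]<1$.

\begin{Theorem}\label{thm:formal}
For each $\kk$ there is exactly one formal solution \eqref{series}. All $\psi_m$ and $\xi_m^2$ are real, and $\xi^2_m=0$ for odd $m$.
\end{Theorem}

\begin{proof}
A series $h$ as in \eqref{series} has the form $h=\psi_0+tw+\Pi h$, where $w$ is a series with coefficients in $W$. Put $s=\xi^2/\theta$ and $f=h-Bh$, so that $\nu=-t^2\theta s$ and \eqref{weak} reads $a_\Pbar(h,v)=\nu\ip fv$. In the host we have $h=1+tw$, and so
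\[
a_\Pbar(h,v)=
\begin{cases}
0, & v\in V_0,\\
-t^2\theta\,(1-[w,w_0]), & v=\psi_0,\\
t\theta\,[w-w_0,v]+t^2b_\Pbar(w,v), & v\in W.
\end{cases}
\]
Therefore \eqref{weak} is equivalent to the three equations
\begin{equation}\label{three}
\begin{gathered}
s\,\Pi f=0,\qquad s\ip f{\psi_0}=1-[w,w_0],\\
[w-w_0,v]=-t\big(\theta^{-1}b_\Pbar(w,v)+s\ip fv\big)\quad\text{for all }v\in W.
\end{gathered}
\end{equation}
At order zero, the last two give $w=w_0$ and $s=(1-[w_0]^2)/\mu\neq0$. The first is then equivalent to $\Pi f=0$, that is, to $h=\psi_0+tw+\Pi Bh$.

This leads to the following map. Given $t\in\CC$ and $x=(w,\nu)\in W\times\CC$, compute
\begin{equation}\label{hfs}
h=(I-\Pi B)^{-1}(\psi_0+tw),\qquad f=h-Bh,\qquad s=\frac{1-[w,w_0]}{\ip f{\psi_0}},
\end{equation}
and define $T_t(x)=(w',\nu')\in W\times\CC$ by
\begin{equation}\label{T}
[w'-w_0,v]=-t\big(\theta^{-1}b_\Pbar(w,v)+s\ip fv\big)\quad(v\in W),\qquad \nu'=-t^2\theta s.
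\end{equation}
These quantities are holomorphic in $(t,x)$ on the open set where $\|B\|<1$ and $\ip f{\psi_0}\ne0$. This set contains $(0,x_0)$, where $x_0=(w_0,0)$. By \eqref{three}, formal solutions correspond exactly to formal series $x(t)=x_0+O(t)$ that satisfy
\begin{equation}\label{fixed}
x(t)=T_t(x(t)).
\end{equation}
By \eqref{T}, $T_t(x)-x_0$ has a factor $t$. The coefficient of $t^m$ on the right of \eqref{fixed} therefore involves only coefficients of $x(t)$ of index less than $m$. This proves existence and uniqueness. The map sends real data to real data, so $h$ and $\xi^2$ have real coefficients as series in $t$.

For the parity, write $h_\pm=h(\pm t)$ and $\nu_\pm=\nu(\pm t)$. On real functions, changing the sign of $t$ in $a_S$ interchanges its arguments. Test the equation \eqref{weak} for $h_+$ with $h_-$, test the one for $h_-$ with $h_+$, and subtract. As real formal series,
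\[
(\nu_+-\nu_-)\Big\{a_Q(h_+,h_-)+(1-\nu_+-\nu_-)\int_Qh_+h_-\Big\}=0 .
\]
The second factor has constant term $\mu>0$. Hence $\nu_+=\nu_-$, and $\xi^2$ is even in $t$. Since $t^2=-\eta^2$, it is also real and even in $\eta$.
\end{proof}

\section{Proof of Convergence}\label{sec:convergence}

We first state the results. We then prove the one estimate on which they rest, deduce the two theorems, and compare the constants with those of FLS.

\subsection{The Exponential Bound}

Let $\psi_m$ and $\xi^2_m$ be as in Theorem~\ref{thm:formal}, and let $\rho=1/(4L+5)$.

\begin{Theorem}[Exponential Bound]\label{thm:bound}
For all $m\ge1$,
\[
\|\psi_m\|\le\tfrac12\sqrt\mu\;\rho^{-m},\qquad
|\xi^2_m|\le\tfrac95\sqrt{\theta/\mu}\;\rho^{-m}.
\]
\end{Theorem}

\begin{Theorem}[Solution of the Eigenvalue Problem]\label{thm:solution}
For $|\eta|<\rho$, the series
\[
h_\eta=\sum_{m=0}^\infty i^m\psi_m\eta^m,\qquad
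\xi^2_\eta=\sum_{m=0}^\infty\xi^2_m\eta^m
\]
converge absolutely in $H^1(Q)$ and in $\CC$, respectively. For $0<\eta<\rho$, the field $h_\eta$ is nonzero, the number $\omega_\eta^2=c^2k^2\xi^2_\eta$ lies in $(0,\omegap^2)$, and the pair solves the master system \eqref{master}.
\end{Theorem}

The following corollary comprises Theorems 5.1 and 5.2 of FLS. Let $C_m=\frac1{m+1}\binom{2m}m$ be the Catalan numbers, and put
\[
\bar p_m=\|\psi_m\|_{H^1(\Pbar)},\qquad p_m=\|\psi_m\|_{H^1(P)},\qquad
\beta=\max\{\bar p_0,\,p_0,\,|\xi_0^2|\}.
\]

\begin{Corollary}\label{cor:FLS}
The constant $J$ of FLS, recalled in subsection~\ref{sec:comparison}, satisfies $\rho>1/(2J)$. In particular, Theorem~\ref{thm:solution} applies for $|\eta|\le1/(4J)$. Moreover, for all $m\ge0$,
\begin{equation}\label{catalan}
\bar p_m,\ p_m,\ |\xi^2_m|\le\beta\,C_mJ^m .
\end{equation}
\end{Corollary}

\subsection{The Stability Estimate}

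\begin{Lemma}\label{lem:ball}
Let $X=\{(w,\nu)\in W\times\CC:[w-w_0]\le1,\ |\nu|\le2\rho^2\}$. If $|t|\le\rho$ and $x\in X$, then $\|B\|<1$, $\ip f{\psi_0}\ne0$, and $T_t(x)\in X$. The quantities \eqref{hfs} satisfy
\begin{equation}\label{sup}
\|h-\psi_0\|\le\tfrac12\sqrt\mu,\qquad |\theta s|\le\tfrac95\sqrt{\theta/\mu}.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{The field.} We have $\rho\le\frac19$ and $[w]\le2$. By \eqref{B} and \eqref{norms},
\[
\|B\|\le\rho+3\rho^2\le\tfrac43\rho<\tfrac16,\qquad
\|tw\|\le2L\rho\sqrt\mu\le(\tfrac12-2\rho)\sqrt\mu .
\]
Hence $\|h\|\le(1-\frac43\rho)^{-1}(\frac32-2\rho)\sqrt\mu=\frac32\sqrt\mu$, and $\|Bh\|\le2\rho\sqrt\mu$. It follows that both
\[
h-\psi_0=tw+\Pi Bh\qquad\text{and}\qquad f-\psi_0=tw-(I-\Pi)Bh
\]
have norm at most $\frac12\sqrt\mu$.

\emph{The frequency.} Since $\int_\Pbar h=\theta$, we have $\|f\|\ge\frac56\|h\|\ge\frac56\sqrt\theta$. The squared distance from $\psi_0$ to the line $\CC f$ is
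\[
\mu-\frac{|\ip f{\psi_0}|^2}{\|f\|^2}\le\|f-\psi_0\|^2\le\frac\mu4,
\]
so $|\ip f{\psi_0}|\ge\frac12\sqrt{3\mu}\,\|f\|>0$. The numerator of $s$ is $1-[w_0]^2-[w-w_0,w_0]$, and its modulus is at most $1-[w_0]^2+[w_0]\le\frac54$. Therefore
\begin{equation}\label{sf}
|s|\,\|f\|\le\frac{5}{2\sqrt{3\mu}}\le\frac{3}{2\sqrt\mu}.
\end{equation}
The lower bound on $\|f\|$ now gives $|\theta s|\le\frac95\sqrt{\theta/\mu}<2$, and so $|\nu'|\le2\rho^2$.

\emph{The corrector.} Apply \eqref{bbound}, \eqref{norms} and \eqref{sf} to \eqref{T}. This gives
\[
[w'-w_0]\le\rho\,\big(\tfrac{10}9L\,[w]+\tfrac32L\big)\le4L\rho<1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:bound} and \ref{thm:solution}}

Start from the constant function $x_0$ and iterate: $x_{n+1}(t)=T_t(x_n(t))$. By Lemma~\ref{lem:ball}, each $x_n$ is holomorphic on $|t|<\rho$ and takes values in $X$. Because $T_t(x)-x_0$ has a factor $t$, each step fixes one more Taylor coefficient. Thus $x_n$ agrees with the formal solution of \eqref{fixed} through order $n$.

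Let $h^{(n)}$ and $s^{(n)}$ be computed from $x_n$ by \eqref{hfs}. They are holomorphic on $|t|<\rho$ and satisfy \eqref{sup}. For $1\le m\le n$, the $m$th Taylor coefficients of $h^{(n)}-\psi_0$ and $\theta s^{(n)}$ are $\psi_m$ and $(-i)^m\xi^2_m$. Cauchy's inequality gives Theorem~\ref{thm:bound}.

The two series therefore converge absolutely for $|\eta|<\rho$. Equation \eqref{weak} is polynomial in $t$ and $\nu$, is bounded and linear in $h$, and holds at each order. So it holds for the sums. Also $\int_\Pbar h_\eta=\theta\ne0$. By Cauchy's inequality again, $\theta s^{(n)}(i\eta)-\xi^2_\eta$ is bounded by the tail of a fixed geometric series and tends to zero. Hence $|\xi^2_\eta|\le\frac95$ and $|\nu|<1$.

Now let $0<\eta<\rho$, so that $\nu$ is real. As in FLS, take $v=h_\eta$ in \eqref{weak}:
\[
\int_\Pbar|(\nabla+i\eta\kk)h_\eta|^2
=\nu\int_Q\big(|(\nabla+i\eta\kk)h_\eta|^2+(1-\nu)|h_\eta|^2\big).
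\]
If the left side vanished, $h_\eta$ would be a nonzero multiple of $e^{-i\eta\kk\cdot\yy}$ in $\Pbar$, which is not periodic. Thus $0<\nu<1$. Dividing \eqref{weak} by $1-\nu$ returns the weak form of \eqref{master}.\qed

\subsection{Proof of Corollary \ref{cor:FLS}: Comparison of the Constants}\label{sec:comparison}

From FLS we use only the definition of $J$. It is $\max\{J_1,J_2\}$, where $J_1$ is the least number for which \eqref{catalan} holds for $m\le4$, and $J_2$ is the least number for which three polynomials $Q^*,R^*,S^*$ in $J^{-1}$ are at most $1$. These polynomials are displayed in Theorem 5.1 of FLS and have nonnegative coefficients. Discarding terms from them leaves
\begin{align*}
Q^*&\ge\Omega J^{-2}\Big(\tfrac23E\beta(1+A)+\tfrac5{42}+\tfrac{20}{42}\Omega\Big),\\
1\ge S^*&\ge4J\Big(\sqrt\theta\,Q^*+\tfrac13E\beta\big(\sqrt\theta+\sqrt{\theta_P}\big)J^{-2}\Big)+0.7976\,\beta\sqrt{\theta_P},
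\end{align*}
where $E=16C_2/C_5>\frac34$. Since $\Omega\ge1$, $\Omega(1+A)\sqrt\theta\ge L\sqrt\mu$ and $\sqrt\theta+\sqrt{\theta_P}\ge1$, it follows that
\begin{equation}\label{Jlower}
\big(1-0.7976\,\beta\sqrt{\theta_P}\big)J\ge2\beta\sqrt\mu\,L+2\sqrt\theta+\beta .
\end{equation}

We need lower bounds for $\mu$ and $\beta$. The function $z=\Pi1$ lies in $H^1_0(Q)$, so $\|z\|^2\ge(1+2\pi^2)\|z\|_{L^2}^2\ge20\|z\|^2_{L^2}$. Then $1-\mu=\|z\|^2=\int_Pz\le\sqrt{\theta_P/20}\,\|z\|$, and
\begin{equation}\label{mubound}
\mu\ge1-\theta_P/20\ge0.95 .
\end{equation}
By definition $\bar p_0^{\,2}=\theta$ and $p_0^2=\mu-\theta\ge0.95\,\theta_P$. Hence $\beta^2\ge\max\{\theta,\ 0.95\,\theta_P,\ \mu/2\}$. In particular $\beta>\frac23$, and the factor multiplying $J$ in \eqref{Jlower} is at most $q=1-\frac34\theta_P$.

We also have $q\le\beta\sqrt\mu$. If $\theta_P\ge\frac12$, then $q\le\frac58<\mu/\sqrt2\le\beta\sqrt\mu$. If $\theta_P\le\frac12$, then $q^2\le1-\frac65\theta_P\le\theta\mu\le\beta^2\mu$. So \eqref{Jlower} yields
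\[
qJ\ge2qL+2\theta+\tfrac23=q\,\big(2L+\tfrac83\big),
\]
and therefore $2J>4L+5=1/\rho$.

For $m\le4$, \eqref{catalan} holds by the definition of $J_1$. For $m\ge5$, Theorem~\ref{thm:bound} and \eqref{mubound} give
\[
\|\psi_m\|\le\beta\,2^mJ^m,\qquad |\xi^2_m|\le\beta\,2^{m+1}J^m .
\]
This suffices, because $\xi_5^2=0$, $C_5=42>2^5$, $C_6=132>2^7$, and $C_{m+1}\ge2C_m$ for $m\ge1$.\qed

\section{Error Bounds and the Dispersion Relation}\label{sec:errorbounds}

By Theorem~\ref{thm:solution}, the squared effective index $n^2_{\mathrm{eff}}=c^2k^2/\omega_\eta^2=1/\xi^2_\eta$ is finite and positive for $0<\eta<\rho$. Put $\alpha=\eta/\rho$. Summing the bounds of Theorem~\ref{thm:bound} gives, for every $N\ge0$ and every direction $\kk$,
\[
\Big\|h_\eta-\sum_{m=0}^Ni^m\psi_m\eta^m\Big\|\le\frac{\alpha^{N+1}}{2(1-\alpha)},\qquad
\Big|\xi^2_\eta-\sum_{m=0}^N\xi^2_{2m}\eta^{2m}\Big|\le\frac{9\,\alpha^{2N+2}}{5(1-\alpha^2)}.
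\]
For example, take circular rods with $r=0.45$ and the value of $\rho$ in Table~\ref{radiustable}. At $\eta=1/340$, the end of the range obtained in FLS, the two-term approximations ($N=1$) have errors below $1.5\times10^{-3}$ for the field and $1.5\times10^{-5}$ for $\xi^2_\eta$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Bruno, O. P. 1991 The effective conductivity of strongly heterogeneous composites. \textit{Proc. R. Soc. Lond. A} \textbf{433}, 353--381.
\item Chen, Y. \& Lipton, R. 2013 Resonance and double negative behavior in metamaterials. \textit{Arch. Ration. Mech. Anal.} \textbf{209}, 835--868. arXiv:1111.3586.
\item Dohnal, T. \& Romani, G. 2020 Eigenvalue bifurcation in doubly nonlinear problems with an application to surface plasmon polaritons. arXiv:2002.08674.
\item Earle, C. J. \& Hamilton, R. S. 1970 A fixed point theorem for holomorphic mappings. In \textit{Global Analysis}, Proc. Sympos. Pure Math. \textbf{16}, 61--65.
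\item Fortes, S. P., Lipton, R. P. \& Shipman, S. P. 2010 Sub-wavelength plasmonic crystals: dispersion relations and effective properties. \textit{Proc. R. Soc. A} \textbf{466}, 1993--2020. arXiv:0910.0889.
\item Fortes, S. P., Lipton, R. P. \& Shipman, S. P. 2011 Convergent power series for fields in positive or negative high-contrast periodic media. \textit{Comm. Partial Differential Equations} \textbf{36}, 1016--1043. arXiv:1007.2640.
\item Harris, L. A. 2003 Fixed points of holomorphic mappings for domains in Banach spaces. \textit{Abstr. Appl. Anal.} \textbf{2003}, 261--274.
\item Lipton, R. \& Viator, R. 2017 Bloch waves in crystals and periodic high contrast media. \textit{ESAIM Math. Model. Numer. Anal.} \textbf{51}, 889--918. arXiv:1512.06062.
\item Shvets, G. \& Urzhumov, Y. A. 2004 Engineering the electromagnetic properties of periodic nanostructures using electrostatic resonances. \textit{Phys. Rev. Lett.} \textbf{93}, 243902.
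\end{list}

\end{document}
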